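\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\define}{\coloneqq}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\bigo}[1]{\mathrm{O}(#1)}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Min}{\mathcal{M}}
\newcommand{\Back}{\mathcal{B}}
\newcommand{\win}[2]{\langle #1,#2\rangle}
\newcommand{\pat}[2]{(#1\mid #2)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}[1]{\mathbf{e}_{#1}}

\begin{document}

\title{A Dichotomy for Orbitopal Fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Many integer programs contain a $p\times q$ matrix of 0/1-variables whose
  columns are interchangeable and whose row sums must lie in a set~$K$.
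  Orbitopal fixing finds all variables that can be fixed at a node of the
  search tree if the columns are required to be sorted. Kaibel, Peinhardt,
  and Pfetsch showed that, for lexicographic sorting, this takes linear time
  for packing and partitioning rows and is $\NP$-hard for covering rows.

  We determine the complexity for all sets~$K$. If $K\subseteq\{0,1,q-1,q\}$
  or $K=\{0,\dots,q\}$, then lexicographic sorting admits fixing in linear
  time. In all other cases fixing is $\NP$-hard, and it stays so if the
  lexicographic order is replaced by \emph{any} total order of the columns.
  In these cases there is no compact extended formulation for any order
  either. We also treat row-dependent restrictions and obtain, in
  particular, a linear time algorithm for matrices that contain packing,
  partitioning, and unrestricted rows at the same time.
\end{abstract}

\maketitle

\section{Introduction}
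\label{sec:intro}

A branch-and-cut algorithm that is unaware of the symmetries of a model
solves the same subproblem over and over. This paper asks how far one of
the standard remedies, orbitopal fixing, can be extended.

As an example, suppose that $p$ tasks are to be distributed among $q$
identical workers, and let $x_{ij}\in\{0,1\}$ indicate whether worker~$j$
takes part in task~$i$. Depending on the application, a task needs exactly
one worker, at least one, exactly two, or at most~$k$. In each case the
model contains constraints
\begin{equation}\label{eq:rowsum}
  \sum_{j=1}^q x_{ij}\in K\qquad\text{for all }i\in[p]\define\{1,\dots,p\}
\end{equation}
for some $K\subseteq\{0,\dots,q\}$, and permuting the columns of~$x$ changes
neither feasibility nor cost. One may therefore choose a total order on
$\{0,1\}^p$ and search only among matrices with sorted columns. At a node of
the search tree some variables are already fixed, and one would like to
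know all further fixings that are implied by sortedness together
with~\eqref{eq:rowsum}. This is the \emph{orbitopal fixing} problem.

Kaibel, Peinhardt, and Pfetsch~\cite{KPP} solved it in time $\bigo{pq}$ for
the lexicographic order and $K=\{1\}$ or $K=\{0,1\}$. They proved that it is
$\NP$-hard for $K=\{1,\dots,q\}$, remarked without giving details that their
reduction adapts to rows with at least $k\ge1$ or exactly $k\ge2$ ones, and
named other restrictions on the rows as a direction for further work.
Bendotti, Fouilhoux, and Rottner~\cite{BFR} gave a linear time algorithm for
$K=\{0,\dots,q\}$; see also the earlier work of Carlsson and
Beldiceanu~\cite{CB} on chains of lexicographic constraints.

Two questions remain. First, where exactly is the border between easy and
hard sets~$K$? Second, is the hardness caused by the problem or by the
lexicographic order? The order is ours to choose. We could compare column
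sums first, use other weighted sums (compare~\cite{SS}) or a Gray code
(compare~\cite{NW}), or design an order specifically for~$K$. We answer both
questions. Call $K$ \emph{thin} if $K\subseteq\{0,1,q-1,q\}$ and \emph{full}
if $K=\{0,\dots,q\}$. Our results are the following.
\begin{itemize}
\item[$\circ$] If $K$ is thin or full, then fixing takes linear time for the
  lexicographic order. Otherwise it is $\NP$-hard for every total order
  (Theorem~\ref{thm:main}). Nothing is assumed about the order, not even
  computability. To our knowledge, the statement for arbitrary orders is
  new even for covering rows.
\item[$\circ$] In the hard cases, the exponential time hypothesis excludes
  running time $2^{o(q)}p^{\bigo{1}}$, which matches an upper bound for the
  lexicographic order. Unconditionally, no order yields a polytope with a
  compact extended formulation (Theorem~\ref{thm:main}).
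\item[$\circ$] The same border holds if every row has its own restriction. If
  all of them are thin or full, then a suitable order admits fixing in
  polynomial time. The time is linear for any mixture of thin rows and for
  any mixture of packing, partitioning, and unrestricted rows
  (Theorem~\ref{thm:algo}). This contains the linear time results
  of~\cite{KPP} and the one for the full orbitope in~\cite{BFR}.
\end{itemize}

Orbitopes were introduced by Kaibel and Pfetsch~\cite{KP}; see~\cite{FK,Loos}
for extended formulations and linear optimization. Van Doornmalen and
Hojny~\cite{DH} extend fixing without row restrictions to general variable
domains, and Hojny~\cite{Hoj} combines packing, partitioning, and covering
constraints with the lexicographic constraint of a single permutation. In
constraint programming, the case $K=\{1\}$ is known as value precedence.
Walsh propagates it in linear time~\cite{Wal06} and shows that the problem
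becomes $\NP$-hard if the values are interchangeable only in
pairs~\cite{Wal07}.

Closest to our second question are two papers on alternatives to
lexicographic representatives. Narodytska and Walsh~\cite{NW} show that for
every efficiently enumerable order there is some group, constructed from the
order, for which recognizing representatives is $\NP$-hard. Anders, Brenner,
and Rattan~\cite{ABR} show that efficient complete symmetry breaking for
simultaneous row and column symmetry would put graph isomorphism into
$\mathrm{coNP}$. Both results concern the recognition of representatives. In
our setting the group is fixed and recognition only requires comparing
neighboring columns. The difficulty lies in completing a partial assignment.

\section{Orbitopes}
\label{sec:orbitopes}

Let $p\ge1$ and $q\ge2$. We identify a column in $\{0,1\}^p$ with the set of
rows in which it has a one. A \emph{column order} is a total order $\prec$
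on the subsets of~$[p]$. In the \emph{lexicographic order}, $X\prec Y$ holds
if the smallest element of the symmetric difference of $X$ and~$Y$ belongs
to~$Y$. A matrix with columns $X_1,\dots,X_q$ is \emph{sorted} if
$X_1\succeq\dots\succeq X_q$.

We denote by $\X_{p,q}(K,\prec)$ the set of sorted 0/1-matrices
satisfying~\eqref{eq:rowsum}. It contains one matrix from every orbit of
solutions of~\eqref{eq:rowsum} under column permutations. We call its convex
hull an \emph{orbitope}. More generally, we may prescribe a separate
set~$K_i$ for the sum of each row~$i$.

Disjoint sets $I_0,I_1\subseteq[p]\times[q]$ define the face~$F$ of the cube
on which the entries in~$I_0$ are zero and those in~$I_1$ are one. The
remaining entries are \emph{free}. The \emph{feasibility problem} asks
whether $\X_{p,q}(K,\prec)\cap F\neq\varnothing$. The \emph{fixing problem}
asks, in addition, for all entries that are constant on this set, together
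with their values. The input is a $p\times q$ array, so that linear time
means $\bigo{pq}$.

\begin{theorem}\label{thm:main}\
  \begin{enumerate}
  \item\label{main:easy} If $K$ is thin or full, then the fixing problem for
    the lexicographic order can be solved in time $\bigo{pq}$.
  \item\label{main:hard} For each $q$ let a set $K^q\subseteq\{0,\dots,q\}$
    be given that is neither thin nor full if $q$ is large enough, and for
    each $p$ and~$q$ let an arbitrary column order $\prec_{p,q}$ be given.
    Then the feasibility problem for the sets $\X_{p,q}(K^q,\prec_{p,q})$ is
    $\NP$-hard under polynomial time Turing reductions. It is $\NP$-complete
    if the sets $K^q$ and comparisons in $\prec_{p,q}$ can be computed in
    polynomial time. It cannot be solved in time $2^{o(q)}p^{\bigo{1}}$
    unless the exponential time hypothesis fails.
  \item\label{main:xc} There is an absolute constant $\varepsilon>0$ such
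    that, for all large~$q$, all $p\ge q^{24}$, every $K$ that is neither
    thin nor full, and every column order~$\prec$, each extended formulation
    of the convex hull of $\X_{p,q}(K,\prec)$ has at least
    $2^{\varepsilon\sqrt q}$ inequalities.
  \end{enumerate}
\end{theorem}

Part~\ref{main:easy} is proved in Sect.~\ref{sec:algo}, and the other two
parts in Sects.~\ref{sec:orders} and~\ref{sec:hard}. We have not tried to
optimize the exponent~$24$.

\section{Fixing Variables for Thin and Full Rows}
\label{sec:algo}

In this section the order is lexicographic, and every $K_i$ is thin or full.
We number the rows so that $K_1,\dots,K_s$ are thin and $K_{s+1},\dots,K_p$
are full. This numbering is part of our choice of the column order. It
matters: full rows at the top could be fixed so as to tie the columns in
pairs, and partitioning rows below them would then lead to the $\NP$-hard
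problem of~\cite{Wal07}.

\subsection{Ties between Neighboring Columns}

A row vector $y\in\{0,1\}^q$ has an \emph{ascent} at $j\in[q-1]$ if
$(y_j,y_{j+1})=(0,1)$, and a \emph{descent} at~$j$ if $(y_j,y_{j+1})=(1,0)$.
It \emph{fits} a set $G\subseteq[q-1]$ if it has no ascent in~$G$. In this
case, $G\circ y$ denotes the set obtained from~$G$ by removing the descents
of~$y$.

For a matrix~$x$, let $G_i(x)$ be the set of all $j\in[q-1]$ such that
columns $j$ and $j+1$ agree in the first $i$ rows; thus $G_0(x)=[q-1]$. The
matrix is sorted if and only if, for each~$i$, its $i$th row~$y$ fits
$G_{i-1}(x)$, and then $G_i(x)=G_{i-1}(x)\circ y$. Having fewer ties is never
a disadvantage:

\begin{remark}\label{rem:mono}
  If $G'\subseteq G$ and $y$ fits~$G$, then $y$ fits~$G'$ and
  $G'\circ y\subseteq G\circ y$.
\end{remark}

For $i\le s$, let $\mathcal{Y}_i$ be the set of \emph{candidates} for
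row~$i$, i.e., of the 0/1-vectors that comply with~$F$ in this row and have
their sum in~$K_i$. Each candidate is constant, a unit vector $\unit{j}$, or
the complement $\one-\unit{j}$ of a unit vector. Hence there are at most
$2q+2$ candidates, and each has at most one ascent. We write
$[a,b]\define\{a,\dots,b\}$ and count the empty set as an interval.

\begin{lemma}\label{lem:thin}
  Let $i\le s$ and let $G=[a,b]\subseteq[q-1]$ be nonempty. The vectors
  $\unit{a}$ and $\one-\unit{b+1}$ fit~$G$ and turn it into $[a+1,b]$ and
  $[a,b-1]$, respectively. Every other candidate that fits~$G$ leaves it
  unchanged. After $\bigo{q}$ preprocessing time for row~$i$, the set of
  \emph{successors} $\{G\circ y: y\in\mathcal{Y}_i\text{ fits }G\}$ of any
  interval~$G$ can be computed in constant time.
\end{lemma}

\begin{proof}
  The only possible ascent of $\unit{j}$ is at $j-1$, and its only possible
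  descent is at~$j$. So it fits and changes~$G$ exactly if $j\in G$ and
  $j-1\notin G$, i.e., if $j=a$. For $\one-\unit{j}$ the two positions are
  exchanged, which gives $j=b+1$. Constant vectors have no descents.

  After counting the fixed zeros and ones in row~$i$, membership in
  $\mathcal{Y}_i$ is a constant time test. We tabulate, for each~$j$, the
  number of candidates with an ascent at a position at most~$j$. This yields
  the number of candidates fitting~$G$ in constant time. Together with the
  membership tests for the two special vectors, this number determines the
  successors. The empty interval is its own successor if
  $\mathcal{Y}_i\ne\varnothing$, and has none otherwise.
\end{proof}

For $0\le i\le s$ we define two families of intervals. Let $\Min_i$ consist
of the inclusionwise minimal sets among all $G_i(x)$, where $x$ runs through
the sorted $i\times q$ matrices with rows in
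$\mathcal{Y}_1,\dots,\mathcal{Y}_i$. These sets are intervals by
Lemma~\ref{lem:thin}. They have distinct left ends, so $\card{\Min_i}\le q$.
Let $\Back_i$ consist of the intervals $G\subseteq[q-1]$ for which rows
$i+1,\dots,p$ can be chosen, in compliance with~$F$ and the sets
$K_{i+1},\dots,K_p$, so that on these rows column~$j$ is lexicographically at
least column~$j+1$ for all $j\in G$. The family $\Back_i$ is closed under
taking subintervals.

\begin{proposition}\label{prop:support}
  Let $1\le i\le s$.
  \begin{enumerate}
  \item $\Min_i$ consists of the minimal sets among the successors of the
    members of $\Min_{i-1}$.
  \item An interval lies in $\Back_{i-1}$ if and only if it has a successor
    in~$\Back_i$.
  \item A candidate $y\in\mathcal{Y}_i$ is the $i$th row of a feasible matrix
    in~$F$ if and only if it fits some $G\in\Min_{i-1}$ with
    $G\circ y\in\Back_i$.
  \end{enumerate}
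\end{proposition}

\begin{proof}
  The second statement is the recursive definition of the lexicographic
  order. The other two hold by definition if $\Min_{i-1}$ is replaced by the
  family of all attainable sets $G_{i-1}(x)$. By Remark~\ref{rem:mono} and
  the closure property of~$\Back_i$, it suffices to consider the minimal
  ones.
\end{proof}

\subsection{An Algorithm for Orbitopal Fixing}

We use a forward and a backward pass, as is usual for constraints given by
automata~\cite{Pes}. There can be quadratically many intervals of ties, but
only $\bigo{q}$ of them have to be inspected per row. For the full rows we
use the following result of~\cite{BFR}: without row restrictions, the fixing
problem for lexicographically sorted 0/1-matrices can be solved in time
linear in the number of entries.

\begin{theorem}\label{thm:algo}
  Let $K_1,\dots,K_s$ be thin and $K_{s+1},\dots,K_p$ be full. For the
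  lexicographic order, the feasibility problem can be solved in time
  $\bigo{pq}$ and the fixing problem in time $\bigo{pq^2}$. The fixing
  problem can be solved in time $\bigo{pq}$ if $s=p$, or if
  $K_i\subseteq\{0,1\}$ for all $i\le s$.
\end{theorem}

\begin{proof}
  \emph{Forward pass.} We have $\Min_0=\{[q-1]\}$. The members of
  $\Min_{i-1}$ have at most $3q$ successors. If the empty set is among them,
  it is the only minimal one. Otherwise we keep the shortest successor for
  each left end, scan the left ends from right to left, and retain an
  interval if its right end is smaller than all right ends seen before. This
  yields $\Min_i$ in time $\bigo{q}$.

  \emph{Backward pass over the full rows.} For $s\le i\le p$ and
  $\ell\in[q+1]$, let $\gamma_i(\ell)$ be the largest $r\in[\ell,q+1]$ such
  that the submatrix with rows $i+1,\dots,p$ and columns $\ell,\dots,r-1$ has
  a sorted completion complying with~$F$. The function $\gamma_i$ is
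  non-decreasing, and $\gamma_p\equiv q+1$. For $i>s$ and $b\in\{0,1\}$, let
  $z_b(\ell)$ be the smallest $j\ge\ell$ with $(i,j)\in I_b$, or $q+1$ if
  there is none. We claim that
  \[
  \gamma_{i-1}(\ell)=\min\{\gamma_i(c),z_1(c)\},\qquad\text{where }
  c\define\min\{\gamma_i(\ell),z_0(\ell)\}.
  \]
  Indeed, a sorted submatrix with top row~$i$ and columns $\ell,\dots,r-1$
  has ones in this row before some column $c'\in[\ell,r]$ and zeros from
  there on. For given~$c'$, such a submatrix exists if and only if $c'\le c$
  and $r\le\min\{\gamma_i(c'),z_1(c')\}$. As $\gamma_i$ and $z_1$ are
  non-decreasing, $c'=c$ is the best choice. Thus we get $\gamma_s$ in time
  $\bigo{pq}$. The family $\Back_s$ consists of $\varnothing$ and of the
  nonempty intervals $[a,b]$ with $b+2\le\gamma_s(a)$.

  \emph{Backward pass over the thin rows.} We store $\Back_i$ by a flag for
  the empty set and, for each $a\in[q-1]$, the largest~$b$ with
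  $[a,b]\in\Back_i$ (taking $b=a-1$ if no nonempty interval qualifies). Then
  membership in $\Back_i$ takes constant time, and by Lemma~\ref{lem:thin}
  and Proposition~\ref{prop:support} so does membership in $\Back_{i-1}$.
  The largest~$b$ is non-decreasing in~$a$. Hence, moving $a$ and $b$ from
  left to right, we find the representation of $\Back_{i-1}$ with $\bigo{q}$
  tests. The instance is feasible if and only if $[q-1]\in\Back_0$, and we
  assume from now on that it is.

  \emph{Fixings in a thin row~$i$.} We mark the candidates described in
  Part~3 of Proposition~\ref{prop:support}. If $G\in\Min_{i-1}\cap\Back_i$,
  then all candidates fitting~$G$ qualify. Suppose there is such a~$G$. Since
  a candidate has at most one ascent, it fits a member of
  $\Min_{i-1}\cap\Back_i$ if and only if it fits the intersection of all
  members. This intersection is computed in time $\bigo{q}$. If
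  $G\in\Min_{i-1}\setminus\Back_i$, then only the two special vectors of
  Lemma~\ref{lem:thin} can qualify through~$G$, and we test them directly.
  Entry $(i,j)$ can be one if and only if $\one$, $\unit{j}$, or some
  $\one-\unit{j'}$ with $j'\ne j$ is marked, and the condition for zero is
  symmetric. After counting the marked vectors of each kind, all of this is
  decided in time $\bigo{q}$ for the whole row.

  \emph{Fixings in the full rows.} A choice of rows $s+1,\dots,p$ complying
  with~$F$ extends to a feasible matrix if and only if $\varnothing\in\Min_s$
  or it is sorted on the columns $a,\dots,b+1$ for some $[a,b]\in\Min_s$. For
  each nonempty $[a,b]\in\Min_s\cap\Back_s$ we apply the algorithm
  of~\cite{BFR} to these columns; the other entries are restricted only
  by~$F$. An entry can take a value if it can do so for at least one member
  of $\Min_s\cap\Back_s$. This takes time $\bigo{\card{\Min_s}\,pq}$. The
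  step is void if $s=p$. If $K_i\subseteq\{0,1\}$ for all $i\le s$, then
  every attainable set of ties is empty or of the form $[a,q-1]$, so that
  $\card{\Min_s}=1$.
\end{proof}

The cases $s=p$ and $s=0$ give Part~\ref{main:easy} of
Theorem~\ref{thm:main}. If some other set may occur as a~$K_i$, then
Part~\ref{main:hard} applies to the instances that use it in all rows. In
this sense Theorem~\ref{thm:algo} covers all tractable row restrictions.

\begin{remark}\label{rem:exp}
  For arbitrary sets $K_i$, lexicographic fixing can be done in time
  $2^q(pq)^{\bigo{1}}$. Read the matrix entry by entry, row after row, and
  record the current set of ties, the previous entry, and the partial row
  sum. The feasible matrices correspond to the paths through a layered
  digraph with $pq+1$ layers of $\bigo{q2^q}$ nodes of out-degree at most
  two. A forward and a backward search find the arcs on these paths.
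\end{remark}

\section{The Structure of Arbitrary Column Orders}
\label{sec:orders}

From now on $\prec$ is any column order. A \emph{window} is a set of columns
that contains, with any two members, all columns between them. We write
$\win{S}{T}\define\{X: S\preceq X\preceq T\}$.

For a reduction we need many gadgets that occupy disjoint windows, so that
they do not interfere through the sorting condition. Nevertheless, the
gadgets must be able to share rows. In the lexicographic order one achieves
this by giving each gadget a private \emph{address} in the top rows. The
next lemma shows that every order has enough addresses. The last part of its
proof is a pigeonhole argument in the spirit of dependent random
choice~\cite{FS}.

\begin{lemma}\label{lem:windows}
  There is an integer $c_0$ such that for all $M\ge1$ and $p\ge c_0M^{23}$
  one can compute, with a number of steps and comparisons polynomial in~$p$,
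  rows $a_j$ and two-element sets $S_j\prec T_j$ for $j\in[M]$, as well as
  windows $U_0,\dots,U_M$, with the following properties.
  \begin{enumerate}
  \item[(W1)] The $3M$ sets $\{a_j\},S_j,T_j$ are pairwise disjoint.
  \item[(W2)] The windows $U_0,\win{S_1}{T_1},\dots,\win{S_M}{T_M}$ are
    pairwise disjoint, and $\varnothing\notin U_0$.
  \item[(W3)] For $j\in[M]$, the window $U_j$ is a subset of
    $\win{S_j}{T_j}$ and has neither $\{a_j\}$ nor any subset of
    $S_j\cup T_j$ as a member.
  \item[(W4)] For $J\subseteq[M]$, let $C_J$ be the set of rows~$f$ outside
    the sets in \textup{(W1)} that satisfy $\{f\}\in U_0$ and
    $\{a_j,f\}\in U_j$ for all $j\in J$. If $\card{J}\le5$, then
    $\card{C_J}\ge7M$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $M'\define2M+2$, $N\define(40M')^2$, and $\mu\define16N+20M'$. Since
  $\mu=\bigo{M^2}$, we can choose $c_0$ so that $p\ge5N^2$ and
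  $p/4>20M'+7M\mu^{11}$.

  \emph{Step 1: Separators.} Sort the two-element subsets of~$[p]$, which we
  call pairs, and cut the list into $N$ consecutive groups whose sizes differ
  by at most one. Each group has more than $2Np$ members, whereas at most
  $2Np$ pairs meet a given set of $2N$ rows. So we can greedily pick pairwise
  disjoint pairs $P_1\prec\dots\prec P_N$, one from each group. Let $V$ be
  the set of rows in none of them, and let $n\define\card{V}\ge p/2$. Color
  each pair $X\subseteq V$ by the number of indices~$k$ with $P_k\prec X$. A
  color class lies within two consecutive groups. It therefore has at most
  $p^2/N\le4n^2/N$ members.

  \emph{Step 2: A short list of addresses.} For $A\subseteq V$ and $u\in V$,
  let $\Gamma(u)$ be the set of colors of the pairs $\{a,u\}$ with
  $a\in A\setminus\{u\}$. Call $u$ \emph{poor} if $\card{\Gamma(u)}<M'$.
  Starting from $A=\varnothing$, we enlarge~$A$ until at most $n/2$ rows are
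  poor.

  Suppose that more than $n/2$ rows are poor. Then there are at least
  $n^2/10$ pairs of poor rows. Let $n_k$ be the number of poor rows~$u$ with
  $k\in\Gamma(u)$, so that $\sum_k n_k\le M'n$. The number of pairs
  $\{u,u'\}$ of poor rows whose color lies in $\Gamma(u)\cap\Gamma(u')$ is at
  most
  \[
  \sum_k\min\Big\{n_k^2,\frac{4n^2}{N}\Big\}
  \ \le\ \sum_k\frac{2n\,n_k}{\sqrt N}\ \le\ \frac{n^2}{20}.
  \]
  Hence there are at least $n^2/20$ ordered pairs $(a,u)$ such that $u$ is
  poor and the color of $\{a,u\}$ is not in $\Gamma(u)$. Some row~$a$ is the
  first component of at least $n/20$ of them. Adding it to~$A$ increases
  $\sum_{u\in V}\min\{\card{\Gamma(u)},M'\}$ by at least $n/20$. This sum
  never exceeds $M'n$, so the process stops with $\card{A}\le20M'$.

  \emph{Step 3: A typical row.} Call a column a \emph{marker} if it is a
  subset of some $P_k\cup P_{k+1}$ or equals $\{a\}$ for some $a\in A$. There
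  are fewer than $\mu$ markers, so the other columns fall into at most $\mu$
  maximal marker-free windows, which we call \emph{cells}. No marker contains
  a row of $V\setminus A$. For $A'\subseteq A$, call two rows
  $f,f'\in V\setminus A$ \emph{$A'$-equivalent} if $\{f\}$ and $\{f'\}$ lie
  in the same cell and, for each $a\in A'$, so do $\{a,f\}$ and $\{a,f'\}$.

  There are at most $\mu^5$ sets $A'$ with $\card{A'}\le5$, and each defines
  at most $\mu^6$ classes. Thus at most $7M\mu^{11}$ rows belong to one of
  these classes that has fewer than $7M$ members. At least $p/4$ rows of~$V$
  are not poor. By the choice of~$c_0$, one of them, say~$v$, lies
  outside~$A$ and in none of the small classes.

  Let $U_0$ be the cell of~$\{v\}$. It does not contain the
  marker~$\varnothing$, and it meets $\win{P_k}{P_{k+1}}$ for at most
  one~$k$. Remove this~$k$, as well as $0$ and~$N$, from $\Gamma(v)$. At
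  least $2M-1$ colors remain, and we select $M$ of them, no two consecutive.
  If $k$ is the $j$th selected color, put $S_j\define P_k$ and
  $T_j\define P_{k+1}$, choose $a_j\in A$ such that $\{a_j,v\}$ has
  color~$k$, and let $U_j$ be the cell of $\{a_j,v\}$. Properties (W1)--(W3)
  hold by construction. The set $C_J$ contains the
  $\{a_j:j\in J\}$-equivalence class of~$v$, which gives (W4).

  All steps are exhaustive searches of polynomial size, and each window is
  specified by its neighboring markers.
\end{proof}

Note that $J'\subseteq J$ implies $C_J\subseteq C_{J'}$.

\section{Fixing for All Other Row Restrictions}
\label{sec:hard}

We will prove the following statement, from which the rest of
Theorem~\ref{thm:main} follows in Sect.~\ref{sec:proof}. By a \emph{formula}
we mean a conjunction of clauses with exactly three literal occurrences each
(repetitions are allowed) in which every variable occurs.

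\begin{proposition}\label{prop:reduction}
  Let $\varphi$ be a formula with $m\ge1$ clauses, let $q\ge120m$ and
  $p\ge c_0(150m)^{23}$, let $K\subseteq\{0,\dots,q\}$ be neither thin nor
  full, and let $\prec$ be a column order. With a number of steps and
  comparisons polynomial in $p$ and~$q$, one can compute a cube face~$F$ and
  an affine map that sends $\X_{p,q}(K,\prec)\cap F$ onto the set of
  satisfying assignments of~$\varphi$.
\end{proposition}

It suffices to treat two kinds of sets~$K$, each with a distinguished
element $t\in K$.
\begin{itemize}
\item[$\circ$] \emph{Covering type:} $1\le t\le q/3$ and $t-1\notin K$, and
  $K$ contains all integers between $t$ and $t+q/3$.
\item[$\circ$] \emph{Packing type:} $2\le t\le 2q/3$ and $t+1\notin K$.
\end{itemize}
To see this, note that complementing all entries maps cube faces to cube
faces and $\X_{p,q}(K,\prec)$ to $\X_{p,q}(\{q-k:k\in K\},\prec')$, where
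$\prec'$ compares columns as $\prec$ compares their complements. As $K$ is
not thin, it contains some $k\in[2,q-2]$. Let $[a,b]$ be the maximal interval
in~$K$ containing~$k$. If $b\le2q/3$, then $K$ has packing type with $t=b$.
If $a\ge q/3$, the same holds after complementing. Otherwise $a<q/3$ and
$b>2q/3$. As $K$ is not full, we have $a\ge1$ or $b\le q-1$, and after
complementing if necessary we may assume $a\ge1$. Then $K$ has covering type
with $t=a$.

\subsection{Blocks and Padding}

For disjoint $A,B\subseteq[p]$, the \emph{pattern} $\pat{A}{B}$ stands for a
column that is fixed to one on~$A$, free on~$B$, and fixed to zero elsewhere.
A fixed column $\pat{A}{\varnothing}$ is simply written~$A$. A \emph{block}
is a sequence of patterns that starts with a fixed column~$Z$ and ends with a
fixed column $Z'\preceq Z$. Its \emph{span} is $\win{Z'}{Z}$. A
\emph{filling} of the block chooses a column for each pattern so that the
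resulting sequence is sorted. All its columns then lie in the span.

Let $h\define\min\{t,2\}$. A \emph{design} is a set of blocks with pairwise
disjoint spans, together with a \emph{load} $\lambda\colon[p]\to[0,h]$ that
vanishes on all rows not occurring in its patterns. A \emph{solution} of the
design is a filling of all its blocks such that
\begin{equation}\label{eq:load}
  t-\lambda(f)+\nu(f)\in K\qquad\text{for all }f\in[p],
\end{equation}
where $\nu(f)$ is the number of chosen columns containing~$f$.

To turn a design into a face, we have to add fixed columns that contribute
$t-\lambda(f)$ ones to each row~$f$. We have no control over the position of
these columns in the order, and they might fall into a span. This is
overcome by redundancy.

\begin{lemma}\label{lem:padding}
  Let $25$ designs be given, each with at most $q-t-8$ patterns, such that no
  row occurs in two of them and all spans are pairwise disjoint. Then one can
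  find in polynomial time one of the designs and a face~$F$ such that the
  matrices in $\X_{p,q}(K,\prec)\cap F$ are exactly the solutions of this
  design, with fixed columns inserted at fixed positions.
\end{lemma}

\begin{proof}
  Let $\lambda_i$ be the load of design~$i$, and put
  $E_i^k\define\{f:\lambda_i(f)\ge k\}$ for $k\in[h]$. Say that a column
  \emph{disturbs} a design if it lies in one of its spans. Every column
  disturbs at most one design. Join two designs by an edge if a set $E_i^k$
  of one disturbs the other. In this graph any $r$ nodes span at most $2r$
  edges, so every subgraph has a node of degree at most four. Repeatedly
  choosing such a node and deleting it with its neighbors yields a stable
  set~$\mathcal{D}$ of five designs.

  Put $D^k\define[p]\setminus\bigcup_{i\in\mathcal{D}}E_i^k$ for $k\in[h]$.
  The columns $\varnothing$, $[p]$, and $D^k$ disturb at most four designs in
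  total, so there is an $i\in\mathcal{D}$ that none of them disturbs. We add
  to design~$i$ the fixed columns $D^k$ and $E_{i'}^k$ for $k\in[h]$ and
  $i'\in\mathcal{D}\setminus\{i\}$, as well as $t-h$ copies of~$[p]$. These
  are $t+4h\le t+8$ columns, and we fill up to $q$ columns with copies
  of~$\varnothing$.

  For each~$k$, the five added columns with superscript~$k$ partition
  $[p]\setminus E_i^k$. Hence the added columns contain row~$f$ exactly
  $(t-h)+(h-\lambda_i(f))=t-\lambda_i(f)$ times. None of them disturbs
  design~$i$. We can therefore arrange them and the blocks of design~$i$ in
  non-increasing order, keeping each block together. In the face~$F$ so
  defined, a matrix is sorted if and only if every block is, and the row sum
  conditions are those in~\eqref{eq:load}.
\end{proof}

For both types we apply Lemma~\ref{lem:windows} with $M\define150m$, and we
let $\Phi$ consist of $25$ copies of~$\varphi$ on disjoint sets of variables.
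We construct blocks for~$\Phi$, and those belonging to one copy form a
design. Each design will have at most $30m$ patterns, which is admissible
because $q-t-8\ge40m-8\ge30m$. In view of Lemma~\ref{lem:padding}, it
remains to show that the solutions of each design are mapped onto the
satisfying assignments of its copy of~$\varphi$ by reading off certain
entries or their complements.

\subsection{Covering Type}

The idea is that few distinct separating columns leave room for only few
columns in between. It is taken from the counting of ``alibis''
in~\cite{KPP}, and its simplest instance does not depend on the order.

Number the at most $75m\le M$ variables of~$\Phi$ by $1,2,\dots$. For each
clause~$\kappa$ choose a row $f_\kappa\in C_J$, where $J$ is the set of
variables of~$\kappa$. By (W4), these $25m$ rows can be chosen distinct. They
get load one, and all other rows get load zero.

Consider variable~$j$, and put $Q_j\define S_j\cup T_j$. By (W3), the window
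$U_j$ lies strictly between two subsets $L_j\prec H_j$ of~$Q_j$ that are
consecutive among all subsets of~$Q_j$, and
$\win{L_j}{H_j}\subseteq\win{S_j}{T_j}$. An occurrence of~$j$ in a
clause~$\kappa$ is represented by the pattern
$\pat{\varnothing}{Q_j\cup\{a_j,f_\kappa\}}$. The block of variable~$j$ is
\[
H_j,\quad\text{positive occurrences},\quad\pat{\varnothing}{Q_j},\quad
\text{negative occurrences},\quad L_j.
\]
Within each of the two groups, the occurrences are listed in non-increasing
order of the columns $\{a_j,f_\kappa\}$. The spans are disjoint by (W2),
different designs use different rows, and each design has at most
$3\cdot3m+3m=12m$ patterns.

We call the column $\pat{\varnothing}{Q_j}$ the \emph{switch}. In any filling
it equals $L_j$ or~$H_j$. We declare variable~$j$ true if the switch equals
$L_j$; this can be read off from one entry.

Consider a solution. If the switch is~$H_j$, then all columns of positive
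occurrences are squeezed between two copies of~$H_j$ and hence equal~$H_j$.
If it is~$L_j$, then all columns of negative occurrences equal~$L_j$. So the
column of an occurrence can contain $f_\kappa$ only if its literal is true.
Since $t-1\notin K$, condition~\eqref{eq:load} forces $\nu(f_\kappa)\ge1$.
Thus every clause is satisfied.

Conversely, given a satisfying assignment, set the switches accordingly. Give
each true occurrence the column $\{a_j,f_\kappa\}\in U_j$ and each false
occurrence the value of the switch. Then all blocks are sorted and
$\nu(f_\kappa)\ge1$ for all~$\kappa$. The left-hand side
of~\eqref{eq:load} lies between $t$ and $t+12m\le t+q/3$ for every row. So we
have a solution.

\subsection{Packing Type}

Now we may rely only on $t\in K$ and $t+1\notin K$. Every occurrence~$o$ of
a literal in~$\Phi$ will receive six rows $e_0^o,\dots,e_5^o$ with
\begin{equation}\label{eq:six}
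  \{e_0^o\}\succ\{e_1^o\}\succ\dots\succ\{e_5^o\}.
\end{equation}
Put $(r_o^+,r_o^-)\define(e_1^o,e_3^o)$ if the literal is positive, and
$(r_o^+,r_o^-)\define(e_3^o,e_1^o)$ if it is negative. The rows are linked by
the following sets, which we call \emph{selectors}.
\begin{itemize}
\item[$\circ$] For a variable with occurrences $o_1,\dots,o_d$, we have the
  $d$ selectors $\{r_{o_k}^-,r_{o_{k+1}}^+\}$, with indices modulo~$d$.
\item[$\circ$] For a clause with occurrences $o,o',o''$, we have the three
  selectors
  \[
  \{e_4^o,e_4^{o'},e_4^{o''}\},\qquad\{e_2^o,e_2^{o'}\},\qquad
  \{e_2^{o'},e_2^{o''}\}.
  \]
\end{itemize}
There are $6\cdot25m=M$ selectors $R_1,\dots,R_M$. Let $J(o)$ be the set of
indices of the selectors that involve a row of~$o$. It depends only
on~$\Phi$, and $\card{J(o)}\le5$.

\emph{Choice of the rows.} By (W3), the column $\{a_j\}$ lies either below or
above all of~$U_j$. For $j=1,\dots,M$ in turn, let $y_j$ be the row in
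$C_{\{j\}}\setminus\{y_1,\dots,y_{j-1}\}$ for which $\{a_j,y_j\}$ is closest
to $\{a_j\}$ in the order. Then scan the rows $f\notin\{y_1,\dots,y_M\}$ in
decreasing order of~$\{f\}$. As soon as six rows of $C_{J(o)}$ have been seen
in the current round for some occurrence~$o$ that has no rows yet, assign
these six rows to one such~$o$ and start a new round. Each set $C_{J(o)}$ has
at least $6M$ rows to be scanned, and it loses at most six per round as long
as $o$ is waiting. There are $75m\le M$ occurrences, so all of them are
served. The chosen rows are distinct and satisfy~\eqref{eq:six}, and the
windows $\win{\{e_5^o\}}{\{e_0^o\}}$ are pairwise disjoint subsets of~$U_0$.

\emph{The blocks.} The block of occurrence~$o$ is
\[
\{e_0^o\},\quad\pat{\varnothing}{\{e_1^o,e_3^o\}},\quad
\pat{\varnothing}{\{e_2^o,e_4^o\}},\quad\{e_5^o\}.
\]
We denote its two middle columns by $X_o$ and~$Y_o$. In any filling they are
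nonempty, since $\varnothing\notin U_0$. The block of selector~$R_j$ is
\[
T_j,\ \pat{\{a_j\}}{R_j},\ \{a_j,y_j\}
\qquad\text{or}\qquad
\{a_j,y_j\},\ \pat{\{a_j\}}{R_j},\ S_j,
\]
depending on whether $\{a_j\}$ lies below or above~$U_j$. We have
$R_j\subseteq C_{\{j\}}\setminus\{y_1,\dots,y_M\}$. By the choice of~$y_j$,
the middle column of this block can thus be $\{a_j,f\}$ for any $f\in R_j$,
but it cannot be~$\{a_j\}$. We say that the selector \emph{takes} the rows
of~$R_j$ contained in this column. It always takes at least one.

The spans are disjoint by (W2), different designs use different rows, and
each design has $4\cdot3m+3\cdot6m=30m$ patterns. The rows $a_j$ get load
two, which is allowed since $t\ge2$, and all other occurring rows get load
one. For every row other than the $e_1^o,\dots,e_4^o$, each filling has
$\nu(f)=\lambda(f)$, so that~\eqref{eq:load} holds. For the rows
$e_1^o,\dots,e_4^o$, condition~\eqref{eq:load} holds if $\nu(f)=1$ and fails
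if $\nu(f)=2$. Each of $e_1^o$, $e_3^o$, and $e_4^o$ occurs in exactly two
patterns. In a solution it therefore lies in at most one column.

\emph{From solutions to assignments.} Consider a solution and a variable with
occurrences $o_1,\dots,o_d$. Each of the $d$ columns $X_{o_k}$ and each of the
$d$ selectors of the variable uses at least one of the $2d$ rows
$r_{o_k}^{\pm}$, and no row is used twice. So each uses exactly one row, and
all these rows are used. If $X_{o_k}=\{r_{o_k}^+\}$, then the $k$th selector
takes $r_{o_k}^-$, and therefore $X_{o_{k+1}}=\{r_{o_{k+1}}^+\}$.
Consequently, either $X_{o_k}=\{r_{o_k}^+\}$ for all~$k$, or
$X_{o_k}=\{r_{o_k}^-\}$ for all~$k$. We declare the variable true in the
first case; again this is read off from one entry. Then $X_o=\{e_1^o\}$ if
the literal at~$o$ is true, and $X_o=\{e_3^o\}$ otherwise.

The first selector of a clause takes $e_4^o$ for one of its
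occurrences~$o$. Then $e_4^o\notin Y_o$, so $Y_o=\{e_2^o\}$. From
$X_o\succeq Y_o$ and~\eqref{eq:six} we get $X_o=\{e_1^o\}$. Hence the clause
is satisfied.

\emph{From assignments to solutions.} Given a satisfying assignment, choose
the columns $X_o$ as just described, and let each selector of a variable take
its one row that is still unused. In each clause pick a true
occurrence~$o^\star$. Put $Y_{o^\star}\define\{e_2^{o^\star}\}$, and
$Y_o\define\{e_4^o\}$ for the other two occurrences~$o$. Let the first
selector of the clause take $e_4^{o^\star}$, and let the other two selectors
take one each of the two unused rows~$e_2^o$. This is possible for all three
positions of~$o^\star$. All blocks are sorted, and each of the rows
$e_1^o,\dots,e_4^o$ is used exactly once. So we have a solution, and the
proof of Proposition~\ref{prop:reduction} is complete.

\subsection{Proof of the Lower Bounds}
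\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts~\ref{main:hard}
  and~\ref{main:xc}]
  Let $\varphi$ be a formula with $m$ clauses, where we may assume that $m$
  is large. Put $q\define120m$ and $p\define c_0(150m)^{23}$. If $K^q$ and
  comparisons can be computed in polynomial time, then
  Proposition~\ref{prop:reduction} is a many-one reduction from 3-SAT, and
  the feasibility problem clearly belongs to~$\NP$.

  In general, an oracle for the feasibility problem supplies both. We have
  $k\in K^q$ if and only if one of the two matrices consisting of $k$ columns
  $[p]$ followed or preceded by $q-k$ columns $\varnothing$ is feasible. This
  is tested by fixing all entries. In particular, we find some
  $k\in K^q\cap[2,q-2]$. To compare columns $X$ and~$Y$, consider
  \[
  X,\quad[p]\setminus X,\quad Y,\quad[p]\setminus Y,
  \]
  together with $k-2$ copies of~$[p]$ and $q-k-2$ copies of~$\varnothing$.
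  All row sums equal~$k$. There are at most $6!$ arrangements of these
  columns in which equal columns are consecutive, and exactly one of them is
  feasible. It reveals the order of $X$ and~$Y$.

  Thus $\varphi$ is decided by polynomially many queries with $q=120m$ and
  $p=m^{\bigo{1}}$. Under the exponential time hypothesis, 3-SAT with $m$
  clauses cannot be solved in time $2^{o(m)}$, see~\cite{IPZ}. This proves
  Part~\ref{main:hard}.

  For Part~\ref{main:xc} we use that every extended formulation of the
  correlation polytope, the convex hull of $\{bb^T:b\in\{0,1\}^n\}$, has
  $2^{\Omega(n)}$ inequalities~\cite{FMPTW}. The conditions $z_{ik}=b_ib_k$
  for $i<k$ can be expressed by a formula with $m=3\binom n2$ clauses. Choose
  $n=\Theta(\sqrt q)$ with $120m\le q$. For large~$q$ we have
  $q^{24}\ge c_0(150m)^{23}$. By Proposition~\ref{prop:reduction}, the
  correlation polytope is then an affine image of a face of the orbitope.
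  Passing to faces and affine images does not increase the size of a smallest
  extended formulation.
\end{proof}

\section{Concluding Remarks}

If the symmetry is broken by sorting the columns, then the row restrictions
that can be taken into account completely and efficiently are exactly the
thin and the full ones, unless $\mathrm{P}=\NP$. For these, a lexicographic
order already does the job. For all others, including covering rows and rows
with exactly or at most two ones, changing the order does not help, and by
Remark~\ref{rem:exp} the lexicographic order attains the best possible
exponent $\Theta(q)$ under the exponential time hypothesis. These are
worst-case statements, and we have not performed computational experiments.

Our lower bounds cover every system of representatives that arises from
sorting. They do not cover systems in which the relative position of two
columns depends on the other columns, and we do not know whether one of those
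admits fixing in polynomial time for a set~$K$ that is neither thin nor full.
It is also open whether the bound $\bigo{pq^2}$ in Theorem~\ref{thm:algo},
for general mixtures of thin and full rows, can be made linear.

\end{document}
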